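# Symmetry algebras of multi-component integrable hierarchies and the exotic cocycles that generate their Lax representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov derived the Lax representations and hierarchies of four scalar PDEs from exotic 2-cocycles of their contact symmetry algebras. We study a family of Lax integrable systems that contains these hierarchies and allows any number of components, as well as functional parameters. For every member we determine the full contact symmetry algebra and prove that its second exotic cohomology equals that of its finite-dimensional part. For all sufficiently high members of the hierarchies with constant coefficients we give a necessary and sufficient condition for a cocycle to generate the Lax representation, together with a formula for the Wahlquist–Estabrook form. Every finite-dimensional real Lie algebra occurs as the finite-dimensional part of some hierarchy.

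## 1. Introduction

A Lax representation with a non-removable parameter is the usual starting point in the study of an integrable partial differential equation (PDE), and one would like to obtain it from invariants of the equation. Morozov [2, 3] proposed to use the second exotic cohomology of the contact symmetry algebra for this purpose. In [1] he treated the hyper-CR equation
$$u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy},\tag{1}$$
the reduced quasi-classical self-dual Yang–Mills equation
$$u_{yz}=u_{tx}+u_yu_{xx}-u_xu_{xy},\tag{2}$$
the four-dimensional universal hierarchy equation
$$u_{zz}=u_{tx}+u_zu_{xy}-u_xu_{yz},\tag{3}$$
and the four-dimensional Martínez Alonso–Shabat equation
$$u_{ty}=u_zu_{xy}-u_yu_{xz}.\tag{4}$$
The five-dimensional quasi-classical self-dual Yang–Mills equation
$$u_{yz}=u_{tx}+u_zu_{xq}-u_xu_{zq},\tag{5}$$
which reduces to (2) and (4), is mentioned there but not treated.

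The symmetry algebras of (1)–(4) have the form $\mathfrak g_\infty\rtimes\mathfrak g_\diamond$, where $\mathfrak g_\diamond$ is finite-dimensional and $\mathfrak g_\infty$ is built from truncated polynomials. In [1] a cocycle of $\mathfrak g_\diamond$ and a linear combination of Maurer–Cartan forms are selected for each equation, and hierarchies are produced by raising the degree of truncation. That paper does not determine the symmetry algebras of the hierarchies, the cohomology of the full algebras, or which cocycles lead to a Lax representation. It ends by asking about more complicated algebras and about multi-component systems.

The later papers [4–7] add further examples and extend the method to Lie–Rinehart algebras. In [7] the scope of the original method is noted to be limited. Symmetry algebras have been computed for individual equations of this kind, notably for the three-dimensional equations of Veronese webs [9] and for (5) [8].

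We consider systems $\mathcal E$ with $N$ unknown functions, which depend on a commutative algebra $A=\mathbb R[h]/(F)$, a family of polynomial curves, and a collection of analytic hypersurfaces. Each system is involutive and has a Lax representation with a non-removable parameter (Theorem 1). Our main results are the following.

* The contact symmetry algebra of $\mathcal E$ is exactly $(A\otimes\mathfrak w)\rtimes\mathfrak g_\diamond$. Here $\mathfrak w$ is an algebra of vector fields in $N$ variables with parameters, and $\mathfrak g_\diamond$ preserves the curves and the hypersurfaces (Theorem 2). So raising the degree of truncation gives precisely the symmetry algebras of the higher members of a hierarchy.
* The second exotic cohomology of this algebra is that of $\mathfrak g_\diamond$ (Theorem 3).
* For constant coefficients and sufficiently large $\deg F$, a cocycle generates the Lax representation if and only if it is exact on a certain isotropy subalgebra (Theorem 4). When the curves have equal degrees, we list all cases in which a nontrivial cocycle of this kind exists (Theorem 5). Equation (5) and its $N$-component version have no nontrivial exotic 2-cocycles at all.
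* The algebra $\mathfrak g_\diamond$ can be any finite-dimensional real Lie algebra (Theorem 6).

The construction of PDEs and their Lax representations from (partial) Nijenhuis operators is due to Kruglikov and Panasyuk [9, 10], who build on work of Zakharevich [11] and Turiel. Theorem 1(a) is a version of their argument for submanifolds. Hierarchies and multi-component systems with constant coefficients appear in [12–14], and a deformation of (2) appears in [5]. We claim no priority for the individual equations.

## 2. Preliminaries

We work with germs of real-analytic objects. Repeated indices are summed.

### 2.1. Symmetries and differential coverings

A second-order system for submanifolds of codimension $N$ in a manifold $M$ is a submanifold $\mathcal E\subset J^2$ of the space of their 2-jets. A point of $J^1$ is a plane $\Pi\subset T_xM$ of codimension $N$. The algebra $\mathrm{Sym}_0(\mathcal E)$ consists of the germs of contact vector fields on $J^1$ whose prolongations are tangent to $\mathcal E$. For $N>1$ these fields come from $M$, by Bäcklund's theorem [16].

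We use the Cartan–Kähler theorem in the following form [19], [20, Ch. VIII–IX]. Suppose that $\mathcal E\to J^1$ is an affine subbundle over an open set, its symbol is involutive with prolongations of constant rank, and the first prolongation of $\mathcal E$ projects onto $\mathcal E$. Then $\mathcal E$ is involutive and each of its points is the 2-jet of a solution. Spencer cohomology is dual to Koszul homology, so the symbol is involutive if the module generated by the principal parts of the equations has a linear free resolution.

Suppose that a distribution $\mathcal L\subset T\Sigma$, determined by the 1-jet of $\Sigma$, is integrable on every solution $\Sigma$. Then the equations $dv|_{\mathcal L}=0$ define a differential covering [15]. Its fibre coordinates are $v$ and the derivatives of $v$ transversal to $\mathcal L$. A parameter in a family of coverings is *non-removable* if the coverings are not gauge equivalent, that is, not equivalent over the identity map of the equation.

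### 2.2. Exotic cohomology of Lie algebras

For a closed 1-cochain $\alpha$ on a Lie algebra $\mathfrak g$ put $d_\alpha=d-\alpha\wedge{}$, where $d\beta(X,X')=-\beta([X,X'])$. The cohomology of $d_\alpha$ is the exotic cohomology $H^*_\alpha(\mathfrak g)$. We allow $\alpha=0$. A 2-cocycle $c$ defines an extension of $\mathfrak g$ with one additional structure equation
$$d\sigma=\alpha\wedge\sigma+c.$$
Cochains on an algebra of germs are assumed to depend on finite jets of their arguments. They are therefore polynomials in the Maurer–Cartan forms.

### 2.3. Pencils and their minors

Let $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$, $k\ge2$, be tuples of vectors in a space $\Pi$. The pair is *1-generic* if every nontrivial complex linear combination of $a$ and $b$ is a linearly independent tuple. Put
$$W=\langle a_i,b_i\rangle,\qquad \mathcal L_s=\langle b_i-sa_i\rangle,\qquad I=\langle a_ib_j-a_jb_i\rangle\subset S^2\Pi,$$
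and $\mathcal L_\infty=\langle a_i\rangle$. The zero set $S\subset\Pi^*_{\mathbb C}$ of $I$ is the union of the annihilators $S_s$ of $\mathcal L_s$, $s\in\mathbb{CP}^1$.

For a 1-generic pair, $I$ generates a prime ideal whose minimal free resolution is the Eagon–Northcott complex [18, Ch. 6 and App. 2]. In particular, the minors are linearly independent and the resolution is linear. The first syzygies are obtained by repeating a row in a $2\times3$ submatrix.

**Lemma 1.** *Let $(a,b)$ be 1-generic.*

(a) *We have $\dim W>k$, and $W$ is determined by $I$.*

(b) *No nonzero vector lies in infinitely many $\mathcal L_s$.*

(c) *If $(a,b)$ varies analytically with $I$ fixed, then there are a matrix $C$ and numbers $\mu_0,\mu_1,\mu_2$ such that*
$$\dot a=Ca-\mu_1a-\mu_2b,\qquad \dot b=Cb+\mu_0a .$$

*Proof.* (a) If $\dim W=k$, the determinant of the pencil has a zero, which is impossible. Let $\pi$ lie in the kernel of every quadratic form in $I$. Then $\pi\in S$, so after a linear change of $a,b$ we have $\pi(b)=0$. Contracting the minors with $\pi$ gives $\pi(a_i)b_j=\pi(a_j)b_i$, whence $\pi(a)=0$. Thus the common kernel is the annihilator of $W$.

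(b) Such a vector lies in every $\mathcal L_s$. Its coordinates in the basis $b-sa$ are entire functions that vanish at infinity.

(c) By (a) we may assume $\Pi=W$. Then $S_s\neq0$, and $\pi\mapsto\pi(a)$ is injective on $S_s$ for $s\in\mathbb C$. The derivatives of the minors vanish on $S_s$, which says that $\pi(a)\wedge\pi(\dot b-s\dot a)=0$. Hence
$$\pi(\dot b-s\dot a)=\mu(s)\,\pi(a)\quad\text{for }\pi\in S_s,$$
with an entire function $\mu$. Exchanging $a$ and $b$ shows that $s^{-2}\mu(s)$ is regular at infinity. So $\mu=\mu_0+\mu_1s+\mu_2s^2$, and the coefficients are real by uniqueness. It follows that
$$(\dot b-\mu_0a)-s(\dot a+\mu_1a+\mu_2b)=C(s)(b-sa).$$
The matrix $C(s)$ is holomorphic on $\mathbb{CP}^1$, hence constant. $\square$

## 3. A family of multi-component systems

### 3.1. Definition

Fix the following data:

* integers $r\ge0$, $d_1,\dots,d_r\ge1$ and $N\ge1$;
* a monic polynomial $F\in\mathbb R[h]$ of degree $n\ge2$, and the algebra $A=\mathbb R[h]/(F)$;
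* a convergent series $\rho\in A\{z^1,\dots,z^r\}$ with $\rho(0)=h$.

We assume throughout that
$$k:=d_1+\dots+d_r+N(n-2)\ge2 .$$
The case $\rho=h$ is the case of *constant coefficients*. Evaluation at a complex root $p$ of $F$ turns $\rho$ into a series $\rho_p$. This defines a germ of a hypersurface $D_p=\{s=\rho_p(z)\}$ in the complexified $(s,z)$-space.

Let $Y$ be the space of curves $z^a=y^a(s)=\sum_{j=0}^{d_a}y^a_js^j$. Let $M$ be a neighbourhood of the origin $o$ in $Y\times A^N$, with points $x=(y,T)$, where $T=\sum_{j<n}t_jh^j$ and $t_j\in\mathbb R^N$. The implicit function theorem gives $A$-valued functions $\Lambda$ and $Z^a$ on $M$ such that
$$\Lambda=\rho(Z),\qquad Z^a=y^a(\Lambda),\qquad \Lambda(o)=h.\tag{6}$$
At each point near $o$ the element $\Lambda$ generates $A$.

Let $\Gamma\subset TM\oplus TM$ consist of the pairs $(w,w')$ with
$$w'y(s)=s\cdot wy(s)\ \text{ for all }s,\qquad w'T=\Lambda\cdot wT.\tag{7}$$
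This is the graph of an operator $J\colon\mathcal U\to TM$, where $\mathcal U$ is the integrable distribution given by $dy^a_{d_a}=0$, $1\le a\le r$. If $s$ is not an eigenvalue of $\Lambda$, then $J-s$ maps $\mathcal U$ isomorphically onto $\ker dy(s)$.

**Lemma 2.** *An $A$-valued function $f$ satisfies $(Jw)f=\Lambda\,wf$ for all $w\in\mathcal U$ if and only if $f=\Phi(Z,T)$ with $\Phi\in A\{z,\tau^1,\dots,\tau^N\}$. The series $\Phi$ is unique.*

*Proof.* Write $\rho_a=\partial\rho/\partial z^a$. Differentiating (6) gives
$$\bigl(1-\rho_a(Z)\,(y^a)'(\Lambda)\bigr)\,d\Lambda=\rho_a(Z)\,(dy^a)(\Lambda).\tag{8}$$
By (7), the condition therefore holds for $\Lambda$, $Z$ and $T$, and hence for $\Phi(Z,T)$.

Conversely, define $\Phi(z,\tau)$ by restricting $f$ to constant curves $y=z$ and real $T=\tau$. Suppose that $f-\Phi(Z,T)\neq0$. Its lowest homogeneous part at $o$ is annihilated by the operators $\partial_{y^a_{j+1}}-h\partial_{y^a_j}$ and $\partial_{t^i_{j+1}}-h\partial_{t^i_j}$. So each of its derivatives of top order is a multiple of a derivative in $y_0,t_0$ alone. These vanish, a contradiction. $\square$

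For sections $w,w'$ of $\mathcal U$ put $[w,w']_J=[Jw,w']+[w,Jw']-J[w,w']$. Let $(f,\lambda)$ be $(y(s),s)$ or $(T,\Lambda)$. In both cases $(Jw)f=\lambda\,wf$ and $(Jw)\lambda=\lambda\,w\lambda$. Therefore
$$[Jw,Jw']f=\lambda\bigl((Jw)w'f-(Jw')wf+w\lambda\cdot w'f-w'\lambda\cdot wf\bigr)=\lambda\,[w,w']_Jf .$$
By (7), $[w,w']_J\in\mathcal U$ and $[Jw,Jw']=J[w,w']_J$. So $J$ is a partial Nijenhuis operator in the sense of [9, 10], and
$$[(J-s)w,(J-s)w']=(J-s)\bigl([w,w']_J-s[w,w']\bigr).\tag{9}$$

Let $\ell\colon A\to\mathbb R$ be the coefficient of $h^{n-1}$. The pairing $\ell(ab)$ is nondegenerate. Hence every plane $\Pi\subset T_xM$ of codimension $N$ is the kernel of an $\mathbb R^N$-valued form
$$\theta=\ell(P\,dT)+\gamma(dy),\qquad P\in\mathrm{Mat}_N(A).$$
We call $\Pi$ *regular* if $P$ is invertible, and we consider only regular planes. Put
$$H=H_\Pi=\{w\in\mathcal U\mid w,Jw\in\Pi\},\qquad \mathcal L_s=(J-s)H .$$

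**Definition.** The system $\mathcal E$ is the condition on a submanifold $\Sigma\subset M$ of codimension $N$ that the distribution $H\subset T\Sigma$ be integrable.

Call $w\in\mathcal U$ *faithful* if no nonzero polynomial $\mu$ of degree at most 2 satisfies both $\mu(s)\,wy(s)\equiv0$ and $\mu(\Lambda)\,wT=0$. This is an open condition.

**Lemma 3.** *At each point of $M$ the following hold.*

(a) *We have $\dim H=k$, and the pair $(w_i),(Jw_i)$ is 1-generic for any basis $w_i$ of $H$.*

(b) *The spaces $H_\Pi$, with $\Pi$ in any nonempty open set, span $\mathcal U$.*

(c) *Every $H_\Pi$ contains a faithful vector.*

(d) *Unless $r=0$ and $N=1$, we have $\dim(H+JH)\ge k+2$ for a dense open set of planes.*

*Proof.* (a) The components of $\theta,\theta J,\dots,\theta J^{n-1}$ restrict to a basis of covectors on the vertical space $A^N$. So $H$ has codimension $2N$ in $\mathcal U$, and $\dim H=k$. A complex eigenvector of $J$ is vertical. If it lay in $H_{\mathbb C}$, all these covectors would annihilate it.

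For the other parts, note that $H_\Pi$ depends rationally on $\Pi$. Also, the maps
$$(\dot y,\dot T)\mapsto\bigl(\dot y,\;P\dot T+Q_a\dot y^a(\Lambda)\bigr),\qquad P\in GL_N(A),\quad Q_a\in A^N,\tag{10}$$
commute with $J$ and permute the regular planes. Let $\Pi_*$ be the regular plane on which $\dot T$ has degree at most $n-2$ in $\Lambda$. Then $H_{\Pi_*}$ consists of the vectors of $\mathcal U$ for which this degree is at most $n-3$.

(b) By rationality, the span contains every $H_\Pi$ and is invariant under (10). It contains all vectors of $\mathcal U$ with $\dot T=0$. The vertical vectors are obtained by varying $Q_a$ if $r\ge1$. If $r=0$, then $n\ge3$, and they are obtained by varying $P$.

(c) If $r\ge1$, the equations of $H$ can be solved for $\dot T$, so $H$ contains a vector with $\dot y\ne0$. If $r=0$, then $\Pi$ is the image of $\Pi_*$ under (10), and $(1,0,\dots,0)\in H_{\Pi_*}$ is faithful.

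(d) It suffices to find one such plane. For $\Pi_*$ the dimension is $k+r+N$ if $n\ge3$, and $k+r$ if $n=2$. There remains the case $n=2$, $r=1$, $k=d_1\ge2$. Let $\chi$ be the characteristic polynomial of $\Lambda$, and take a plane with $\gamma(\chi)\neq0$.

Suppose that $\dim(H+JH)=k+1$. Then $H+JH$ projects isomorphically onto $Y$. The vectors $w_0,w_1\in H$ with $y$-components $1$ and $s$ must therefore satisfy $w_1=Jw_0$. So $\chi(J)w_0=(\chi,0)$ lies in $\Pi$, a contradiction. $\square$

### 3.2. Lax representation

**Theorem 1.** *Let $s\in\mathbb R$ and $F(s)\neq0$.*

(a) *The distribution $\mathcal L_s$ on $\Sigma$ is integrable if and only if $\Sigma$ solves $\mathcal E$. Thus $\mathcal E$ has the Lax representation*
$$(Jw-sw)\,v=0,\qquad w\in H.\tag{11}$$

(b) *The system $\mathcal E$ consists of $Nk(k-1)/2$ independent quasilinear equations of second order and is involutive.*

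(c) *The coverings (11) with different values of $s$ are pairwise inequivalent.*

*Proof.* (a) Let $\Sigma=\{f=0\}$ and $\theta=df$. The distribution $H$ is integrable exactly when the tensor $L(w,w')=\theta(J[w,w'])$ vanishes on $H$. Choose a form $\omega$ with $\omega\circ(J-s)=\theta$ on $\mathcal U$. It annihilates $\mathcal L_s$. For sections $w,w'$ of $H$, formula (9) gives
$$\omega\bigl([(J-s)w,(J-s)w']\bigr)=\theta\bigl([w,w']_J-s[w,w']\bigr)=-L(w,w').\tag{12}$$
So integrability of $\mathcal L_s$ implies $L=0$. If $L=0$, then $[w,w']_J-s[w,w']$ and its image under $J-s$ are both tangent to $\Sigma$. This vector therefore lies in $H$, and $\mathcal L_s$ is integrable.

(b) Let $\nabla$ be the flat connection of the coordinates. Differentiating $df(Jw)=df(Jw')=0$ along $\Sigma$ gives
$$L(w,w')=\nabla^2f(w',Jw)-\nabla^2f(w,Jw')+df\bigl((\nabla_{w'}J)w-(\nabla_wJ)w'\bigr).$$
The principal parts form $I\otimes\mathbb R^N$, where $I$ is the space of minors of the pair in Lemma 3(a). By §2.3 the equations are independent, and the symbol is involutive with prolongations of constant rank.

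Now let $L$ vanish at a point $x\in\Sigma$. The 3-jet of $\Sigma$ can be changed so as to make $dL(x)=0$ exactly when $dL(x)$ satisfies the linear syzygies. Put $L_i=(J-s)w_i$ for sections $w_i$ of $H$. The syzygies are the coefficients of $1$ and $s$ in
$$\sum_{\mathrm{cyc}}L_1\bigl(L(w_2,w_3)\bigr)=0\quad\text{at }x.$$
By (12), $L(w_i,w_j)=d\omega(L_i,L_j)$. At $x$ the brackets $[L_i,L_j]$ lie in $\mathcal L_s$, and $d\omega$ vanishes on $\mathcal L_s$. So the required identity is $d(d\omega)(L_1,L_2,L_3)=0$. The theorem quoted in §2.1 now applies.

(c) An equivalence would express the pseudopotential for the value $s'$ as a function $G$ on the covering for the value $s$, depending on the fibre coordinates. Let $j\ge0$ be the order of $G$ in $v$. Its symbol is a nonzero polynomial $G_j$ on the annihilator of $\mathcal L_s$. By Lemma 1(a) there is a vector $X\in\mathcal L_{s'}\setminus\mathcal L_s$. The total derivative of $G$ along $X$ has the nonzero symbol $\pi(X)G_j(\pi)$, so it cannot vanish. $\square$

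### 3.3. Integrable hierarchies

Let $\tilde F=FG$, and let $\tilde\rho$ reduce to $\rho$ modulo $F$. The slices $\tilde T=\mathrm{const}+G\,T$ of $\tilde M$ are copies of $M$, and $\tilde J$ restricts to $J$ on them. Since $\tilde\ell(Ga)=\ell(a)$, regular planes meet the slices in regular planes. The distribution $H$ of a slice is the intersection of $\tilde H$ with its tangent bundle.

Hence a solution of $\tilde{\mathcal E}$ is a family of solutions of $\mathcal E$ that depends on $N\deg G$ additional times. We call a sequence of such systems, in which only the multiplicities of the roots of $F$ grow, a *hierarchy*.

Let $\rho=h$ and $F=h^n$. Take $u=t_{n-1}$ as the unknown and put $x_j=t_{n-2-j}$. Define
$$(x^i_j)^+=x^i_{j-1}\quad(j\ge1),\qquad (y^a_j)^+=y^a_{j+1}\quad(j<d_a).$$
Let $\xi,\eta$ run through the $k$ coordinates for which $\xi^+$ is defined. On a graph $\Sigma$, the distribution $H$ is spanned by $w_\xi=\partial_\xi+u^i_{\xi^+}\partial_{x_0^i}$, and $Jw_\xi=\partial_{\xi^+}$. With $\lambda=1/s$, the system $\mathcal E$ and its Lax representation become
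$$u_{\xi\eta^+}-u_{\eta\xi^+}+u^i_{\xi^+}u_{\eta^+x_0^i}-u^i_{\eta^+}u_{\xi^+x_0^i}=0,\qquad v_\xi=\lambda\,v_{\xi^+}-u^i_{\xi^+}v_{x_0^i}.\tag{13}$$

For $N=1$ and $F=h^{n_0}(h-1)^{n_1}$ with $n_0\ge2$, bring the pair $(1-J,J)$ to its normal form and put $\lambda=(1-s)/s$. There are then additional coordinates $e_0,\dots,e_{n_1-1}$. The Lax equations (13) are supplemented by
$$v_{e_{j-1}}=\lambda\,v_{e_j}-u_{e_j}v_{x_0},\qquad v_{e_{-1}}:=0 .$$

Up to notation, $N=1$ gives the following equations. The last column is obtained in §5.3.

| Equation | $r$ | $d_a$ | $F$ | $\mathfrak g_\diamond$ |
|---|---|---|---|---|
| (1) | 0 | – | $h^4$ | $\mathfrak{aff}(1)$ |
| (2) | 1 | 1 | $h^3$ | $\mathfrak{aff}(2)$ |
| (3) | 1 | 2 | $h^2$ | $(\mathfrak{aff}(1)\oplus\mathfrak{gl}_1)\ltimes\mathbb R^3$ |
| (4) | 1 | 1 | $h^2(h-1)$ | $\mathfrak{aff}(1)\oplus\mathfrak{aff}(1)$ |
| (5) | 2 | 1, 1 | $h^2$ | $\mathfrak{aff}(3)$ |

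Raising the multiplicities in the first four rows gives the four hierarchies of [1]. The last row with arbitrary $N$ is the vector system of Manakov and Santini [12].

## 4. Contact symmetries

Let $\mathfrak w$ be the Lie algebra of germs of vector fields $\varphi^i(z,\tau)\,\partial_{\tau^i}$. By Lemma 2, the vector fields $X_\Phi$ on $M$ defined by
$$X_\Phi\,y=0,\qquad X_\Phi T=\Phi(Z,T),\qquad \Phi\in A\{z,\tau\}^N,$$
form a Lie algebra $\mathfrak g_\infty\cong A\otimes\mathfrak w$.

Let $\mathfrak g_\diamond$ be the space of polynomial vector fields $K=\mu(s,z)\,\partial_s+\zeta^a(s,z)\,\partial_{z^a}$ with the following two properties.

1. For every $y\in Y$, the polynomial $\mu(s,y(s))$ has degree at most 2, and
$$\zeta^a(s,y(s))-\mu(s,y(s))\,(y^a)'(s)\tag{14}$$
has degree at most $d_a$. Thus $K$ preserves the family $Y$ and acts on it by (14).
2. The field $K$ is tangent to every $D_p$.

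This space is finite-dimensional. Indeed, the bounds $\deg\mu(s,y(s))\le2$ and $\deg\zeta^a(s,y(s))\le d_a+1$ hold separately for each component homogeneous in $z$. Substituting $y(s)=sz$ then bounds the total degrees of $\mu$ and $\zeta^a$.

The second property says that the series
$$\kappa_0(z)=\rho_a(z)\,\zeta^a(\rho(z),z)-\mu(\rho(z),z)$$
has nilpotent coefficients. Let $\partial_h$ act on $A$ through representatives of degree less than $n$. If $\nu\in A$ is nilpotent, then $\nu F'(h)=0$, so $\nu\partial_h$ is a derivation of $A$. Define the *lift* $\tilde K$ to be the vector field on $M$ that acts on $y$ by (14) and on $T$ by
$$\tilde KT=\nu(Z)\,\partial_hT,\qquad \nu=\kappa_0/\partial_h\rho .\tag{15}$$

**Theorem 2.** *At every regular plane over $o$, the contact symmetries of $\mathcal E$ are exactly the fields $X_\Phi+\tilde K$. The space $\mathfrak g_\diamond$ is a Lie algebra, and*
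$$\mathrm{Sym}_0(\mathcal E)=\mathfrak g_\infty\rtimes\mathfrak g_\diamond .$$
*The algebra $\mathfrak g_\diamond$ is the same for all members of a hierarchy.*

*Proof.* Let $X$ be a vector field on $M$, and let $\mu(s)=\mu_0+\mu_1s+\mu_2s^2$ have functions on $M$ as coefficients. We shall show that the symmetries are characterized by the following two conditions, imposed for all sections $w$ of $\mathcal U$:
$$\bigl([X,w]+\mu_1w+\mu_2Jw,\ [X,Jw]-\mu_0w\bigr)\in\Gamma,\tag{16}$$
$$(Jw-sw)\,\mu(s)=0.\tag{17}$$
Substituting (16) into (7) shows that (16) is equivalent to
$$\begin{aligned}(Jw-sw)\bigl(Xy(s)\bigr)&=-\mu(s)\,wy(s),\\ (Jw-\Lambda w)(XT)&=\kappa\,wT,\qquad \kappa:=X\Lambda-\mu(\Lambda).\end{aligned}\tag{18}$$

*Step 1. Every symmetry is a point symmetry.* We may assume $N=1$. Let $c$ be the Hessian of the generating function with respect to the first derivatives. The prolonged field moves the matrix $q$ of second derivatives by $qcq$ plus terms of degree at most one in $q$. The equations are affine in $q$, so tangency implies $qcq\in I^\perp$ for every $q\in I^\perp$.

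Take $q=\pi^2+\pi'^2$ with $\pi,\pi'\in S$. Then $c(\pi,\pi')\,m(\pi,\pi')=0$ for all $m\in I$. The ideal of $S$ is prime and contains no linear forms, so $S$ is irreducible and spans $\Pi^*_{\mathbb C}$. A nonzero $m$ therefore does not vanish on the irreducible variety $S\times S$. Hence $c=0$, and the symmetry comes from a vector field $X$ on $M$.

*Step 2. A symmetry satisfies (16).* The flow $\phi_\varepsilon$ of $X$ preserves the symbol of $\mathcal E$. Pull back to $\Pi$ the pair associated with $d\phi_\varepsilon\Pi$ in Lemma 3(a). This gives a family of 1-generic pairs with fixed $I$. Modulo $\Gamma$, its derivative at $(w,Jw)$ is $([X,w],[X,Jw])$, an expression tensorial in $w$. By Lemma 1(c), condition (16) holds for $w\in H_\Pi$ with some polynomial $\mu=\mu_\Pi$.

By (7), a single faithful vector $w\in H_\Pi$ determines $\mu_\Pi$. So $\mu_\Pi$ is analytic, and it is constant on the planes that contain $w$ and $Jw$. Its differential in $\Pi$ thus vanishes on all variations $\Pi\to T_xM/\Pi$ that annihilate $\langle w,Jw\rangle$.

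These variations, for all faithful $w\in H_\Pi$, span the space of all variations. Otherwise a nonzero vector would lie in $\langle w,Jw\rangle$ for infinitely many non-proportional $w$. As $J-s$ is injective on $H$, this vector would lie in infinitely many $\mathcal L_s$, contrary to Lemma 1(b). So $\mu$ does not depend on $\Pi$, and Lemma 3(b) gives (16) on all of $\mathcal U$.

*Step 3. A symmetry satisfies (17).* Fix $s$ with $F(s)\neq0$ and put $\beta(w)=(Jw-sw)\mu(s)$. Take a solution $\Sigma$ tangent to $\Pi$ and a frame $w_i$ of $H$ on it. Put $L_i=(J-s)w_i$ and write $[L_i,L_j]=c_{ij}^lL_l$.

By Step 2, the pull-back of $\mathcal L_s$ from the solution $\phi_\varepsilon\Sigma$ has a frame $L_i+\varepsilon\mu(s)w_i+O(\varepsilon^2)$. Its integrability gives
$$[L_i,\mu(s)w_j]+[\mu(s)w_i,L_j]\equiv\mu(s)\,c_{ij}^lw_l\pmod{\mathcal L_s}.$$
Integrability of $\mathcal L_{s-\varepsilon}$ gives the same relation with $1$ in place of $\mu(s)$. Therefore
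$$\beta(w)\,w'-\beta(w')\,w\in\mathcal L_s\qquad\text{for }w,w'\in H_\Pi.\tag{19}$$
This condition is algebraic in $\Pi$, so it holds for all regular planes.

If $\dim(H+JH)\ge k+2$, then the image of $H$ in $\Pi/\mathcal L_s$ has dimension at least 2, and (19) gives $\beta|_H=0$. By Lemma 3(b,d) we get $\beta=0$, unless $r=0$ and $N=1$.

In that case $n\ge4$. Since $H\not\subset\mathcal L_s$, relation (19) shows that $\beta$ vanishes on $H\cap\mathcal L_s$. For $\Pi_*$ this intersection contains the unit $\Lambda-s$ of $A$. Applying (10), we see that $\beta$ vanishes on all units, so again $\beta=0$.

*Step 4. Conditions (16) and (17) determine an element of $\mathfrak g_\diamond$.* For $s$ in an interval without eigenvalues, $(J-s)\mathcal U=\ker dy(s)$. So (17) says that $\mu(s)=\mu(s,y(s))$, where $\mu(s,z)$ is the value of $\mu(s)$ on the constant curve $z$.

Differentiating (7) in $s$ gives $(Jw-sw)y'(s)=wy(s)$. The first equation (18) therefore says that $Jw-sw$ annihilates $Xy(s)+\mu(s)y'(s)$. Hence this function has the form $\zeta(s,y(s))$, and $X$ acts on $Y$ by (14). The functions $\mu,\zeta$ are polynomial in $s$ and analytic in $z$. The degree bounds above show that they are polynomials, and $K=\mu\partial_s+\zeta^a\partial_{z^a}$ has property 1.

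Evaluating (8) on $X$ and using (14), we obtain
$$\bigl(1-\rho_a(Z)(y^a)'(\Lambda)\bigr)\,\kappa=\kappa_0(Z).\tag{20}$$
For vertical $w$, the second equation (18) reads $[B,\Lambda]=\kappa$, where $B=\partial(XT)/\partial T\in\mathrm{End}_{\mathbb R}(A^N)$. Thus $\mathrm{tr}(\kappa a)=0$ for all $a\in A$, so $\kappa$ is nilpotent. Restricting (20) to constant curves gives property 2.

*Step 5. All solutions of (16) and (17).* Let $K\in\mathfrak g_\diamond$. By the computation in Step 4, its lift satisfies (17) and the first equation (18), with $\mu(s)=\mu(s,y(s))$. Apply the derivation $\delta=\nu(Z)\partial_h$ to (6):
$$\delta\Lambda=\kappa_0(Z)+\rho_a(Z)(y^a)'(\Lambda)\,\delta\Lambda .$$
Comparison with (20) gives $\delta\Lambda=\kappa$. By Lemma 2, $(Jw-\Lambda w)\,\nu(Z)=0$. Hence
$$(Jw-\Lambda w)(\delta T)=\delta(\Lambda\,wT)-\Lambda\,\delta(wT)=\kappa\,wT,$$
which is the second equation (18). Two solutions with the same $K$ differ by a vertical field $X$ with $(Jw-\Lambda w)(XT)=0$. By Lemma 2 these fields are exactly the $X_\Phi$.

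*Step 6. Conditions (16) and (17) are sufficient.* By (16), the operator
$$(a,b)\mapsto\bigl([X,a]+\mu_1a+\mu_2b,\ [X,b]-\mu_0a\bigr)$$
preserves the sections of $\Gamma$. So $\Gamma$ is invariant under its flow on $TM\otimes\mathbb R^2$, which has the form $d\phi_\varepsilon\otimes m_\varepsilon(x)$. For a pair transported by this flow we have
$$[X,b-sa]=s\mu_2\,(b-sa)+\bigl(\mu(s)-Xs\bigr)\,a .$$
Thus $d\phi_\varepsilon$ maps $\mathcal L_s(\Pi)$ onto $\mathcal L_{s_\varepsilon}(d\phi_\varepsilon\Pi)$, where $(\phi_\varepsilon,s_\varepsilon)$ is the flow of $\hat X=X+\mu(s)\partial_s$.

The map $(x,s)\mapsto(s,y(s))$ sends $\hat X$ to $K$. So $s_\varepsilon$ depends only on $(s,y(s))$ and is constant on the leaves of $\mathcal L_s$. If $\Sigma$ is a solution, these leaves are therefore mapped to integral manifolds of the distributions $\mathcal L_{s'}$ of $\phi_\varepsilon\Sigma$. One such manifold passes through every point for every $s'$. By Theorem 1(a), $\phi_\varepsilon\Sigma$ is a solution.

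Finally, $\hat X$ describes the action of $X$ on the planes $\mathcal L_s$, so $X\mapsto K$ respects brackets. Its kernel is $\mathfrak g_\infty$ and its image is $\mathfrak g_\diamond$. The lifts are precisely the symmetries tangent to all the submanifolds $T=\tau\in\mathbb R^N$, so they form a subalgebra. The definition of $\mathfrak g_\diamond$ does not involve the multiplicities of the roots of $F$. $\square$

## 5. Exotic cohomology and Lax representations

### 5.1. The second exotic cohomology group

Put $\mathfrak g=\mathrm{Sym}_0(\mathcal E)$.

**Theorem 3.** *Every closed 1-cochain $\alpha$ on $\mathfrak g$ comes from $\mathfrak g_\diamond$. The projection $\mathfrak g\to\mathfrak g_\diamond$ induces an isomorphism $H^2_\alpha(\mathfrak g_\diamond)\cong H^2_\alpha(\mathfrak g)$.*

*Proof.* The ideal $\mathfrak g_\infty$ contains $\partial_i=\partial_{\tau^i}$ and $E=\tau^i\partial_i$. By (15) these fields commute with $\mathfrak g_\diamond$. Since $\mathrm{ad}\,\partial_1$ maps $\mathfrak g_\infty$ onto itself, $\alpha$ vanishes on $\mathfrak g_\infty$. The induced map is injective because the projection splits.

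Let $c$ be a 2-cocycle of $\mathfrak g$. The Lie derivative along $E$ equals $d_\alpha\iota_E+\iota_Ed_\alpha$. By the standard weight argument [17], we may assume that $c$ has weight zero. Let $\mathfrak g_j\subset\mathfrak g_\infty$ consist of the fields of degree $j+1$ in $\tau$. Then $\iota_{\partial_i}c$ is supported on $\mathfrak g_1$. The cocycle identity gives
$$c(\partial_i,[\partial_j,X])=c(\partial_j,[\partial_i,X]),\qquad X\in\mathfrak g_2 .$$

The map $(X^1,\dots,X^N)\mapsto[\partial_i,X^i]$ from $\mathfrak g_1^N$ to $\mathfrak g_0$ is onto. By the polynomial Poincaré lemma, its kernel consists of the tuples $X^i=[\partial_j,X^{ij}]$ with $X^{ij}=-X^{ji}$. Hence the formula
$$\beta([\partial_i,X^i])=c(\partial_i,X^i)$$
defines a cochain on $\mathfrak g_0$. Extend it by zero to the other weights and to $\mathfrak g_\diamond$.

The cocycle $c'=c+d_\alpha\beta$ satisfies $\iota_{\partial_1}c'=0$, so it is invariant under $\mathrm{ad}\,\partial_1$. Let $X\in\mathfrak g_\infty$, and let $X'\in\mathfrak g$ be homogeneous. Choose $j$ with $(\mathrm{ad}\,\partial_1)^jX'=0$ and write $X=(\mathrm{ad}\,\partial_1)^jX''$. Invariance gives $c'(X,X')=0$. Since $c'$ depends on finite jets, it comes from $\mathfrak g_\diamond$. $\square$

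### 5.2. Maurer–Cartan forms and Lax representation

In this subsection $\rho=h$ and $n\ge d_a+2$ for all $a$. The inequality holds for (1), (2), (4) and for all sufficiently high members of every hierarchy. The Lax representations of the lower members are obtained by restriction to slices, as in §3.3.

The algebra $\mathfrak g_\diamond$ now contains the translations of $Y$, so $\mathfrak g$ is transitive on $M$. Let $G_\diamond$ be the local group of $\mathfrak g_\diamond$. Let $\mathcal M$ be the space of infinite jets at $o$ of the symmetries $\Psi=\Phi\circ g$ near the identity, where $g\in G_\diamond$ and $\Phi\colon(y,T)\mapsto(y,\Phi(Z,T))$.

The 1-cochains of $\mathfrak g$ are realized on $\mathcal M$ as Maurer–Cartan forms [22], which restrict to the left-invariant forms on $G_\diamond$. The cochain $X\mapsto X(o)$ corresponds to the form $(d\Psi)^{-1}dx$. Its $T$-component is
$$\Theta=g_0^{-1}\bigl(P\,dT+Q_a\,dy^a(h)\bigr),\qquad P=\Phi_\tau^{-1},\quad Q_a=-P\,\Phi_{z^a}.$$
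Here $g_0\in\mathrm{Aut}\,A$ is the action of $g$ on the fibre over $y=0$. The quantities $g,T,P,Q_a$ are independent coordinates on $\mathcal M$.

Fix $s_0\in\mathbb R$ with $F(s_0)\ne0$. Let $\mathfrak k\subset\mathfrak g_\diamond$ be the isotropy algebra of the point $(s_0,0)$. Define $\mathbb R^N$-valued Maurer–Cartan forms $\theta,\omega$ and a function $s$ on $\mathcal M$ by
$$\theta=\ell(\Theta),\qquad \omega=\ell\bigl((h-s_0)^{-1}\Theta\bigr),\qquad (s,y(s))=g(s_0,0).$$
The plane $\Pi=\ker\theta$ defines a map $\mathcal M\to J^1$, and the components of $\theta$ span the contact forms. Moreover,
$$\mathcal L_s(\Pi)=\{\theta=0,\ \omega=0,\ (dy)(s)=0\}.\tag{21}$$
Indeed, this holds for $\Psi=\mathrm{id}$, and by Step 6 both sides are transported by $\Psi$.

Let $c$ be a $d_\alpha$-cocycle, and let $\sigma$ be the additional form of the extension, defined on $\mathcal M\times\mathbb R$. We say that $c$ *generates the Lax representation* if, for some Maurer–Cartan form $\beta$ of $\mathfrak g$,
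$$\sigma-\beta\equiv f\,(dv-\pi)\pmod{\theta,\ ds},\tag{22}$$
where $f\neq0$ and $v$ are functions and the following conditions hold:

* the form $\pi$ is horizontal over $M$ and annihilates $\mathcal L_s(\Pi)$;
* for fixed $s$, the map to the space of all such triples $(\Pi,v,\pi|_\Pi)$ is a submersion.

Thus $\sigma-\beta$ is the Wahlquist–Estabrook form of (11), and it imposes no further relation. If $G_\diamond$ preserves the hyperplane $s=s_0$, the spectral parameter is the constant $s_0$ itself. By Theorem 3 we may assume that $c$ is a cocycle of $\mathfrak g_\diamond$.

**Theorem 4.** *The cocycle $c$ generates the Lax representation if and only if its class lies in the kernel of the restriction map*
$$H^2_\alpha(\mathfrak g_\diamond)\to H^2_\alpha(\mathfrak k).$$
*If $c$ vanishes on $\mathfrak k$, then $\sigma-\omega^1$ is a Wahlquist–Estabrook form, where $\omega^1$ is the first component of $\omega$.*

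*Proof.* Suppose that (22) holds. Restrict it to $G_{\mathfrak k}\times\mathbb R$, where $G_{\mathfrak k}\subset G_\diamond$ is the isotropy group. There $\Theta=0$, $s=s_0$ and $dy(s_0)=0$. So $\pi=0$ by (21), and $\sigma-\beta=f\,dv$. Consequently
$$0=(\sigma-\beta)\wedge d(\sigma-\beta)=(\sigma-\beta)\wedge(c-d_\alpha\beta).$$
The last factor does not involve $\sigma$. Hence $c=d_\alpha\beta$ on $\mathfrak k$.

Conversely, after subtracting a coboundary we may assume $c|_{\mathfrak k}=0$. Write $\alpha=dq$ on $G_\diamond$. The form $e^{-q}c$ is closed and vanishes on the fibres of $g\mapsto g(s_0,0)$. Any primitive of it is closed on these fibres. Subtracting a differential, we obtain a primitive that vanishes on them. Therefore
$$\sigma=e^q\bigl(dv-p_0\,ds-p_a\,(dy^a)(s)\bigr)$$
with functions $p_0,p_a$ on $G_\diamond$. So $\sigma-\omega^1$ has the form (22) with $\pi=p_a(dy^a)(s)+e^{-q}\omega^1$. By (21) this form annihilates $\mathcal L_s$.

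It remains to check the submersion condition, and it suffices to do so at the identity. The variables $T$ and $v$ are free, and translations move $y$ freely with $s$ fixed. For $g=1$ the pair of covectors $(\theta,\omega)$ is linear in $(P,Q)$ and satisfies $\omega\circ(J-s_0)=\theta$ on $\mathcal U$.

A pair satisfying this relation is determined by the following data, which can be chosen freely: the vertical part of $\theta$, the values $\theta(\partial_{y^a_j})$, and the values $\omega(\partial_{y^a_0})$. In our case these are
$$\ell(P\,dT),\qquad \ell(Q_ah^j)\quad(0\le j\le d_a),\qquad \ell\bigl(Q_a(h-s_0)^{-1}\bigr).$$
Since $n\ge d_a+2$, the elements $(h-s_0)^{-1},1,h,\dots,h^{d_a}$ of $A$ are linearly independent. So every nearby pair occurs.

In particular, we can move $\theta$ freely. Keeping $\Pi$ fixed, we can multiply $(\theta,\omega)$ by a matrix in $GL_N(\mathbb R)$ and add multiples of $dy^a(s_0)$ to $\omega$. By (21), this moves $\pi|_\Pi$ in all directions of the annihilator of $\mathcal L_s$. $\square$

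**Remark.** The zero class satisfies the criterion. Thus nontriviality of the class is not needed for the construction; what matters is its restriction to $\mathfrak k$. $\diamond$

**Remark.** Equation (3) has $n=d_1=2$ and was treated in [1] by two successive extensions. One extension suffices if $s$ is regarded as a parameter, as in (22). In the notation of [1, §5.2], modulo $ds$,
$$\beta_{10}+\beta_5-\beta_6-\theta_0\equiv\frac{a_1}{a_0}\Bigl(dw-a_1(dx+s\,dz+s^2dt)-\frac{a_0}{u_x}\bigl(dy-u_x\,dz-(u_z+su_x)\,dt\bigr)\Bigr).$$
Putting $a_1=w_x$ and $a_0=u_xw_y$ gives the Lax representation of (3). $\diamond$

### 5.3. Curves of equal degrees

Let $\rho=h$ and $d_1=\dots=d_r=d$, with no further restriction on $n$. Let $m$ be the number of distinct complex roots of $F$. Let $\mathfrak b\subset\mathfrak{sl}_2$ consist of the fields $\mu(s)\partial_s$ that vanish at these roots. So $\mathfrak b$ is $\mathfrak{aff}(1)$, $\mathbb R$ or $0$ for $m=1$, $m=2$ or $m\ge3$, respectively.

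For $r\ge1$, the point symmetry algebra of the system $z^{(d+1)}=0$ is the projective algebra $\mathfrak{sl}_{r+2}$ if $d=1$, and $(\mathfrak{sl}_2\oplus\mathfrak{gl}_r)\ltimes Y$ if $d\ge2$ [16, 21]. All these fields have property 1. For a projective field, the part of $\mu$ that depends on $z$ has degree at most one in $s$. It therefore vanishes if the field is tangent to two hyperplanes $s=p$. Hence
$$\mathfrak g_\diamond=\begin{cases}\mathfrak{aff}(r+1),& m=1,\ d=1,\\ (\mathfrak b\oplus\mathfrak{gl}_r)\ltimes Y,&\text{otherwise.}\end{cases}\tag{23}$$
For $r=0$ this means $\mathfrak g_\diamond=\mathfrak b$. For (1)–(5), formula (23) agrees with the algebras found in [1, 8].

**Theorem 5.** *All the groups $H^2_\alpha(\mathfrak g)$, including the one with $\alpha=0$, vanish in the following cases:*

(i) $m=1$, $d=1$, $r\ge2$;

(ii) $m\ge2$, $r=0$;

(iii) $m\ge3$, $r\ge3$.

*In every other case there is a nonzero class that restricts to zero on $\mathfrak k$. It generates the Lax representation if $r=0$ or $n\ge d+2$.*

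*Proof.* By Theorem 3 we may work with $\mathfrak g_\diamond$. In case (ii) its dimension is at most one.

In cases (i) and (iii) it equals $\mathfrak{gl}_j\ltimes V$, where $j\ge3$ and $V$ is a sum of standard modules. Neither $V^*$ nor $\Lambda^2V^*$ contains $\mathfrak{sl}_j$-invariants. So the only term of total degree 2 that can be nonzero in the Hochschild–Serre spectral sequence [17] is $H^2_\alpha(\mathfrak{gl}_j)$. It vanishes by Whitehead's lemmas.

In the remaining cases we use three model cocycles:

* $\alpha_0\wedge\alpha_1$ on $\mathfrak{aff}(1)$, where $d\alpha_1=\alpha_0\wedge\alpha_1$ and $\alpha=\alpha_0$;
* the area form on the Abelian algebra $\mathbb R^2$, with $\alpha=0$;
* the area form on the translations of $\mathfrak{aff}(2)$, twisted by its character.

The first two are nontrivial because $d_\alpha$ vanishes on all 1-cochains, and they vanish on every line. The third is nontrivial because all coboundaries vanish on the translations, and it vanishes on $\mathfrak{gl}_2$.

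Pull them back by the following surjective homomorphisms:

* for $m=1$, with $r=0$ or $d\ge2$, the projection onto $\mathfrak b=\mathfrak{aff}(1)$;
* for $m=d=r=1$, the identity map of $\mathfrak{aff}(2)$, with the origin at $(s_0,0)$;
* for $m=2$ and $r\ge1$, the map to $\mathfrak b\oplus\mathbb R$ given by the projection and the trace;
* for $m\ge3$ and $r\in\{1,2\}$, the map to $\mathfrak{aff}(r)$ given by restriction to $s=s_0$.

Each map splits, so the pulled-back class is nonzero. Each sends $\mathfrak k$ into a line or into $\mathfrak{gl}_2$, so the cocycle vanishes on $\mathfrak k$. The last assertion follows from Theorem 4. $\square$

Case (i) includes equation (5), its $N$-component version and their hierarchies. On the other hand, for every $N$, the Lax representations of all sufficiently high members of the hierarchies of (1)–(4) are generated by nontrivial classes.

## 6. Hierarchies with a prescribed finite-dimensional part

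**Theorem 6.** *For every finite-dimensional real Lie algebra $\mathfrak a$ and every $N\ge1$ there is a hierarchy all of whose members satisfy*
$$\mathrm{Sym}_0(\mathcal E)\cong(A\otimes\mathfrak w)\rtimes\mathfrak a,\qquad H^2_\alpha(\mathrm{Sym}_0(\mathcal E))\cong H^2_\alpha(\mathfrak a)\ \text{ for all }\alpha.$$

*Proof.* By Ado's theorem we may assume $\mathfrak a\subset\mathfrak{gl}_j(\mathbb R)$. Take $r=2j^2$ and all $d_a=1$. Regard $z$ as a pair of matrices $(z_1,z_2)$, and put $U_i=1+z_i$. The algebra $\mathfrak a$ acts freely near $z=0$ by left multiplication of $(U_1,U_2)$. Let $f_1,\dots,f_l$ be a complete set of independent invariants, with $f_i(0)=0$.

Let $F$ have $2l+3$ distinct real roots. Take as the hypersurfaces $D_p$ three hyperplanes $s=p$ and, for each $i$, two hypersurfaces $s=p+f_i(z)$ with different roots $p$. Since $A\cong\mathbb R^{2l+3}$, this determines $\rho$.

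By (23), tangency to the three hyperplanes forces $K=(Bz+b_0+sb_1)\cdot\partial_z$. Tangency to the two hypersurfaces associated with $f_i$ then means
$$b_1\cdot\nabla f_i=0,\qquad (Bz+b_0)\cdot\nabla f_i=0 .$$
So both affine fields $b_1$ and $Bz+b_0$ are tangent to the orbits of $\mathfrak a$.

An affine field $(V_1,V_2)$ tangent to the orbits satisfies
$$V_1U_1^{-1}=V_2U_2^{-1}=C(U_1,U_2)\in\mathfrak a .$$
The polynomials $\det U_1$ and $\det U_2$ are coprime, so $C$ is a polynomial. Since $CU_1$ has degree at most one, $C$ is constant.

Hence $b_1=0$ and $K\in\mathfrak a$. Conversely, $\mathfrak a$ is tangent to every $D_p$. Thus $\mathfrak g_\diamond\cong\mathfrak a$. Now replace $F$ by its powers, choose successive lifts of $\rho$, and apply Theorems 2 and 3. $\square$

## 7. Conclusion

The structure observed in [1] for four equations holds for the whole family considered here. The symmetry algebra of every member of a hierarchy is a current algebra extended by one fixed finite-dimensional algebra, and this algebra carries all of the second exotic cohomology. The finite-dimensional algebra is arbitrary, so the existence of a Lax representation with a non-removable parameter places no restriction on it. In the range of Theorem 4, the cocycles that produce the Lax representation (11) are exactly those that are exact on an isotropy subalgebra.

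Theorem 4 is not proved here for $n<d_a+2$ or for variable $\rho$. In the latter case the symmetry algebra may be intransitive, and the Lie–Rinehart algebras of [7] seem to be the appropriate setting. We have not treated Lax operators that contain derivatives with respect to the spectral parameter, such as those of the three-dimensional Manakov–Santini system.
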